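\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bmu}{\bm{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
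\numberwithin{equation}{section}

\begin{document}
\title{Limits of twisted maps to quotient stacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Lorenzo and Inchiostro that one-parameter families of twisted maps to a quotient stack with projective good moduli space have limits. The proof uses at most one blow-up for each node of the generic fiber, and no contraction.
\end{abstract}
\maketitle

\section{Introduction}
What happens to a map from a curve when the curve degenerates? If the target is a projective variety, the limit is a stable map in the sense of Kontsevich \cite{Kon}. If it is a Deligne--Mumford stack with projective coarse space, Abramovich and Vistoli \cite{AV} showed that a limit exists once the nodes may carry stabilizers. If the target has stabilizers of positive dimension, one must also allow rational components which make the coarse map unstable. For $\cB\Gm$ these are familiar from Caporaso's compactified Jacobian \cite{Cap}.

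Di Lorenzo and Inchiostro combined the two features in their notion of \emph{twisted map} (Definition \ref{def:twisted}). The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorems 1.1 and 5.1]{DLI}. Informally, it says the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a linear algebraic group in characteristic zero, and suppose that $\cM=[X/G]$ has a projective good moduli space. Then every family of pointed twisted maps to $\cM$ over a punctured disc extends over the disc, after a ramified base change.
\end{theorem}

\begin{remark}
Suppose that the generic fiber has no destabilizing $\bP^1$. For $G=\GL_n$, the theorem in \cite{DLI} also bounds by $n$ the length of a chain of destabilizing $\bP^1$s in the limit. We obtain the bound $1$ for every $G$. This is optimal, since such components cannot always be avoided \cite[\S 2.2.2]{DLI}.
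\end{remark}

\subsection*{Where the proof gets shorter}
We keep the outline of \cite{DLI}, which comes from \cite{AV}. One normalizes the generic fiber, takes the stable limit of the map to the good moduli space, lifts it to $\cM$ in codimension one and then in codimension two, and glues the nodes back. Three steps account for most of the length of \cite{DLI}.

The first is the lifting in codimension one. The difficulty is that only the base of the family may be extended, so the usual valuative criterion is not enough. The argument of \cite[\S 3]{DLI} uses universal closedness of good moduli spaces, four reductions, Steinberg's theorem and \'etale pushouts. The step also follows from the more general root stack valuative criterion of Bejleri, Inchiostro and Satriano \cite{BIS}, whose proof goes through canonical reduction of stabilizers and gerbes for reductive groups. Alper and Halpern-Leistner \cite{AHL} obtain a weaker form of that criterion using a Galois action on a space of degenerations. We use none of these results. We minimize the order of a pole by linear programming, and Kempf's instability flag shows that the minimum is zero. The method is borrowed: it is modeled on the optimal points of Moy and Prasad \cite{MP}. For the link between minimality and semistable reduction see also \cite{Bur,GO}, and especially the work of Stern and Wewers on hypersurfaces \cite{SW}.

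The second is the gluing. In \cite[\S\S 4--5]{DLI} the gluing matrix at a node is put in Smith normal form, and its entries are corrected one at a time by iterated twisted blow-ups. We keep the normal form and the idea of a stacky blow-up. We observe that a single blow-up corrects all the entries, by the explicit formula \eqref{eq:formula}.

The third is stability. The blow-ups may leave components on which the map is trivial, and \cite[\S 6]{DLI} develops a contraction theorem for stacky surfaces to remove them. We avoid creating such components. On a trivial component the two special points have stabilizers of the same order, while the stabilizer at our new node can be made as large as we like. Accordingly we do not reprove the contraction theorem, and we make no claim that the stabilizers of our limits are as small as possible.

\subsection*{Organization of the paper}
Section \ref{sec:def} contains the definitions, the standard facts that we quote, and two lemmas on stabilizers. Section \ref{sec:one} treats points of codimension one. Section \ref{sec:two} treats points of codimension two and contains the blow-up. We prove the main theorem in Section \ref{sec:main}, and illustrate the blow-up in Section \ref{sec:ex}.

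\subsection*{Conventions}
We work over a field $k$ of characteristic zero. We fix a stack $\cM=[X/G]$ of finite type over $k$ with affine diagonal, where $G$ is a linear algebraic group. We assume that it has a projective good moduli space $M$, and we fix an ample line bundle $L$ on $M$. (It is enough to assume $\cM$ noetherian in place of finite type, by \cite[Theorem A.1]{AHR}.)

The letter $R$ denotes a DVR over $k$ with algebraically closed residue field, uniformizer $\pi$ and fraction field $K$. A \emph{ramified cover} is an extension of DVRs which is finite on fraction fields. An \emph{extension} of an object over $K$ is an object over $R$ together with an identification of its generic fiber with the given one. For $\lambda\in\bZ^n$ we write $t^\lambda=\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_n})$.

\section{Twisted maps to quotient stacks}\label{sec:def}
In this section we recall what a twisted map is and describe maps to $\cM$ in coordinates. We then show how to make a map representable (Lemma \ref{lem:rep}) and how to test the stability condition (Lemma \ref{lem:trivial}).

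\subsection{Twisted curves and twisted maps}
Following \cite[Definition 4.1.2]{AV}, a \emph{pointed twisted curve} over a scheme $S$ is a proper Deligne--Mumford stack $\cC\to S$ which is \'etale locally a nodal curve, together with disjoint closed substacks $\Sigma_i$ of its smooth locus, called \emph{markings}. Each $\Sigma_i$ is an \'etale gerbe over $S$, and the coarse space map $\cC\to C$ is an isomorphism outside the nodes and the marked sections $p_i$ of $C$. We do not ask the fibers to be connected or the nodes to be balanced. A point of a fiber is \emph{special} if it is a node or is marked.

\begin{definition}[{\cite[Definition 2.2]{DLI}}]\label{def:twisted}
Let $\cC$ be a pointed twisted curve over $S$. A morphism $\phi\colon\cC\to\cM$, inducing $f\colon C\to M$, is a \emph{pointed twisted map} if:
\begin{enumerate}
\item $\phi$ is representable;
\item the line bundle $\omega_{C/S}(\sum p_i)\otimes f^*L^{\otimes 3}$ has non-negative degree on every irreducible component of every geometric fiber, and the components on which it has degree zero, called \emph{destabilizing}, are isomorphic to $\bP^1$;
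\item if $\cD$ is a component of a geometric fiber of $\cC$ whose coarse space is destabilizing, then $\phi|_\cD$ does not factor through $\cB\bmu_q$ for any $q$.
\end{enumerate}
\end{definition}
Thus a destabilizing component is a $\bP^1$ which is contracted by $f$ and has exactly two special points. A \emph{chain} is a connected union of destabilizing components.

We will use three standard facts about curves.

\smallskip\noindent\textbf{(F1) Stable reduction} (\cite{Kon}, \cite[\S 3]{BM}). A pointed stable map to $M$ over $K$ extends to a pointed stable map over a ramified cover of $R$.

\smallskip\noindent\textbf{(F2) Twisted structures} (\cite[\S\S 1--2]{Ols}, \cite[\S 4]{AGV}). Let $\cC$ be a pointed twisted curve over $K$ or $R$ with smooth generic fiber. Outside the nodes it is a root stack of $C$ along the marked sections. At a node it has the \'etale local form
\begin{equation}\label{eq:node}
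\big[\spec\big(R[s,u]/(su-\pi^a)\big)/\bmu_\ell\big],\qquad \zeta\cdot(s,u)=(\zeta s,\zeta^{-1}u).
\end{equation}
Conversely, every pointed nodal curve over $R$ with smooth generic fiber is the coarse space of a twisted curve with prescribed orders along the markings and with $a=1$ at every node. This twisted curve is regular.

\smallskip\noindent\textbf{(F3) Gluing} (\cite[Appendix A]{AGV}). Let $\iota\colon\Sigma^+\to\Sigma^-$ be an isomorphism, over the base, between two distinct markings of a pointed twisted curve $\widetilde\cC$. Identifying them along $\iota$ gives a pointed twisted curve $\cC$, whose coarse space is obtained by identifying the two sections. To give a map $\cC\to\cM$ is to give a map $\widetilde\phi\colon\widetilde\cC\to\cM$ and an isomorphism $\widetilde\phi|_{\Sigma^+}\cong\widetilde\phi|_{\Sigma^-}\circ\iota$. After a finite field extension, a twisted curve over a field is recovered from its normalization by one such gluing for each node.

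\subsection{Maps in coordinates}
Choose an embedding $G\subseteq\GL_n$ and put $Y=(X\times\GL_n)/G$, so that $\cM=[Y/\GL_n]$. The map $Y\to\cM$ is affine and $\cM\to M$ is cohomologically affine. By Serre's criterion \cite[Proposition 3.3]{Alp}, \emph{the map $Y\to M$ is affine}.

A morphism $\phi\colon\cC\to\cM$ consists of a vector bundle $\cE_\phi$ of rank $n$ and an equivariant map from its frame bundle to $Y$. It is representable if and only if the stabilizers of $\cC$ act faithfully on the fibers of $\cE_\phi$.

\begin{notation}\label{not:coord}
For an affine open $M_0\subseteq M$, let $Y_0\subseteq Y$ be its preimage. It is affine of finite type, with ring of invariants $\cO(M_0)$. We embed it as an invariant closed subscheme of a representation $V$ of $\GL_n$. We choose coordinates on $V$ in which the diagonal torus acts diagonally, with weights $\chi_1,\dots,\chi_N\in\bZ^n$:
\[(t^\lambda x)_j=t^{\langle\chi_j,\lambda\rangle}x_j.\]
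\end{notation}

On a chart $[\spec(B)/\bmu_r]$, a vector bundle is a $\bZ/r$-graded projective $B$-module. By Nakayama's lemma it has a homogeneous basis near any fixed point. Such a basis presents $\phi$ as a \emph{pair} $(\tau,x)$, where $\tau\colon\bmu_r\to\GL_n$ is a diagonal homomorphism and $x\colon\spec(B)\to Y$ is $\tau$-equivariant.

\subsection{Two lemmas on stabilizers}
The first lemma is an instance of the relative coarse moduli space of \cite[\S 3]{AOV}. In our setting it can be written down directly.

\begin{lemma}\label{lem:rep}
Let $\cC$ be a pointed twisted curve over $R$ with smooth generic fiber, and let $\phi\colon\cC\to\cM$ be representable over $K$. Then $\phi$ factors through a representable map $\overline\cC\to\cM$, where $\overline\cC$ is a pointed twisted curve with the same coarse space. The map $\cC\to\overline\cC$ is an isomorphism except at the nodes whose stabilizer does not act faithfully on the fiber of $\cE_\phi$. At such a node, the stabilizer is divided by the kernel of this action.
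\end{lemma}
\begin{proof}
Let $\cT$ be the frame bundle of $\cE_\phi$, and let $T$ be its coarse space. Coarse spaces commute with flat base change, so $\GL_n$ acts on $T$. Put $\overline\cC=[T/\GL_n]$. The equivariant map $\cT\to Y$ factors through $T$, which gives a representable map $\overline\cC\to\cM$.

We compute $\overline\cC$ \'etale locally on $C$, where $\cC=[W/\bmu_\ell]$ and $\phi$ is a pair $(\tau,x)$. Let $H=\ker\tau$. The group $\bmu_\ell/H$ acts freely on $(W/H)\times\GL_n$ with quotient $T$, so
\[\overline\cC=[(W/H)/(\bmu_\ell/H)].\]
Along a marking $H$ is trivial, because $\phi$ is representable over $K$. At a node \eqref{eq:node} with $H=\bmu_c$, we get a node of the same form with $(ac,\ell/c)$ in place of $(a,\ell)$.
\end{proof}

The component of a twisted curve lying over a destabilizing $\bP^1$ is a root stack at its two special points. So the next lemma tells us when condition (3) fails.

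\begin{lemma}\label{lem:trivial}
Let $\cD$ be the root stack of $\bP^1$, over an algebraically closed field, of orders $a$ at $0$ and $b$ at $\infty$. Let $\phi\colon\cD\to\cM$ be representable, with $\cD\to M$ constant. Then $\phi$ factors through some $\cB\bmu_q$ if and only if $a=b$ and the pullback of $\cE_\phi$ along $\bP^1\to[\bP^1/\bmu_a]=\cD$ is trivial.
\end{lemma}
\begin{proof}
Suppose that $\phi$ factors through $\cD\to\cB\bmu_q$. This map defines a torsion line bundle $\cO_\cD(\frac ia[0]+\frac jb[\infty])$. It is representable because $\phi$ is, so both fractions are in lowest terms. Their sum is zero, hence $a=b$. The pullback of $\cE_\phi$ is trivial because every $\bmu_q$-torsor on $\bP^1$ is trivial.

Conversely, suppose that $a=b$ and that the pullback is trivial. A homogeneous basis of its global sections presents $\phi$ by a homomorphism $\tau\colon\bmu_a\to\GL_n$ and a $\tau$-equivariant map $x\colon\bP^1\to Y$. The map $x$ lands in a fiber of the affine morphism $Y\to M$, so it is constant. Hence $\phi$ factors through $\cB\bmu_a$.
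\end{proof}

\section{Extending maps I: points of codimension one}\label{sec:one}
In this section we show that a map to $\cM$ from the generic point of a DVR extends after adjoining a root of a given uniformizer (Theorem \ref{thm:one}). The statement is known, see \cite[\S 3]{DLI} and \cite[Theorem 1.1]{BIS}. Our proof rests on the following classical result about representations over a field.

\begin{theorem}[{\cite[Theorem 3.4, Corollary 3.5, Theorem 4.2]{Kem}}]\label{thm:kempf}
Let $V$ be a representation of $\GL_n$ over a field $\kappa$ of characteristic zero. Let $w\in V(\kappa)$ be a non-zero vector at which all homogeneous invariants of positive degree vanish. Then there is a flag of subspaces of $\kappa^n$ such that:
\begin{enumerate}
\item every element of $\GL_n(\overline\kappa)$ which preserves the line through $w$ preserves the flag;
\item for every basis of $\kappa^n$ adapted to the flag, there is a one-parameter subgroup $\rho$, diagonal in this basis, with $\lim_{t\to0}\rho(t)w=0$.
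\end{enumerate}
\end{theorem}
The flag may be partial or trivial. Its stabilizer is Kempf's optimal parabolic subgroup, which by its definition depends only on the line through $w$. Point (2) holds because every maximal torus of this parabolic contains an optimal one-parameter subgroup.

\begin{theorem}\label{thm:one}
Let $\cO$ be a DVR over $k$ with uniformizer $\pi$, fraction field $F$ and arbitrary residue field $\kappa$. For every map $\spec(F)\to\cM$ there is an $e\geq 1$ such that the induced map $\spec(F[\pi^{1/e}])\to\cM$ extends to $\spec(\cO[\pi^{1/e}])$.
\end{theorem}
\begin{proof}
Since $M$ is proper, we get a map $\spec(\cO)\to M$. It lands in an affine open $M_0$, and we use Notation \ref{not:coord}. The given map comes from a point $x\in Y_0(F)\subseteq V(F)$, and $\theta(x)\in\cO$ for every invariant polynomial $\theta$ on $V$. As $Y_0$ is closed in $V$, it suffices to move $x$ into $V(\cO[\pi^{1/e}])$ by an element of $\GL_n(F[\pi^{1/e}])$.

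Normalize the valuation by $\ord(\pi)=1$. Call a triple $(g,\lambda,c)\in\GL_n(F)\times\bQ^n\times\bQ_{\geq0}$ \emph{admissible} if
\begin{equation}\label{eq:lp}
c+\langle\chi_j,\lambda\rangle+\ord\big((gx)_j\big)\geq0\qquad\text{for all $j$ with }(gx)_j\neq0.
\end{equation}
The left hand side is the valuation of the $j$-th coordinate of $\pi^c\pi^\lambda gx$, where $\pi^c$ acts as a scalar. So we must find an admissible triple with $c=0$.

\smallskip\textbf{Step 1.} We show that $c$ attains a minimum on the set of admissible triples.

Let $e\geq1$ be a common multiple of the non-zero minors of the matrix with rows $(0,1),(\chi_1,1),\dots,(\chi_N,1)\in\bZ^n\times\bZ$. For a fixed $g$, the admissible pairs $(\lambda,c)$ form a non-empty polyhedron, on which $c\geq0$. Hence $c$ attains its minimum along a minimal face. Such a face is the affine space obtained by turning some of the defining inequalities into equations and dropping the others \cite[Theorem 8.4]{Sch}. The constant terms are integers, so by Cramer's rule this face contains a point of $\frac1e\bZ^{n+1}$.

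The number $e$ does not depend on $g$, and $\frac1e\bZ_{\geq0}$ is well ordered. So there is an admissible triple $(g,\lambda,c)$ with $(\lambda,c)\in\frac1e\bZ^{n+1}$ for which $c$ is minimal among all admissible triples. Suppose for a contradiction that $c>0$.

\smallskip\textbf{Step 2.} We apply Kempf's theorem.

Put $w=\pi^c\pi^\lambda gx\in V(\cO[\pi^{1/e}])$, and let $\overline w\in V(\kappa)$ be its reduction. We have $\overline w_j\neq0$ exactly when equality holds in \eqref{eq:lp}. In particular $\overline w\neq0$, since otherwise we could decrease $c$. If $\theta$ is a homogeneous invariant of positive degree, then $\theta(w)=\pi^{c\deg\theta}\theta(x)$ reduces to zero. So Theorem \ref{thm:kempf} attaches a flag to $\overline w$.

Let $\zeta\in\overline\kappa$ be a primitive $e$-th root of unity, and consider the diagonal matrix $\sigma=\zeta^{e\lambda}$. If $\overline w_j\neq0$ then $c+\langle\chi_j,\lambda\rangle$ is an integer. Hence $\sigma\overline w=\zeta^{-ec}\overline w$, and $\sigma$ preserves the flag. The eigenspaces of $\sigma$ are the coordinate subspaces obtained by grouping the indices $i$ according to the class of $\lambda_i$ modulo $\bZ$. Each member of the flag is the sum of its intersections with these subspaces, so $\kappa^n$ has a basis of eigenvectors of $\sigma$ adapted to the flag.

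Let $\overline h\in\GL_n(\kappa)$ carry this basis to the standard one while preserving each eigenspace. By Theorem \ref{thm:kempf}(2) there is a $\rho\in\bZ^n$ with $\lim_{t\to0}t^\rho\overline h\overline w=0$, that is,
\begin{equation}\label{eq:rho}
\langle\chi_j,\rho\rangle>0\quad\text{whenever}\quad(\overline h\overline w)_j\neq0.
\end{equation}

\smallskip\textbf{Step 3.} We decrease $c$.

We have $\overline h_{ab}=0$ unless $\lambda_a-\lambda_b\in\bZ$. Lift $\overline h$ to a matrix $h\in\GL_n(\cO)$ with the same property. The entries $\pi^{\lambda_b-\lambda_a}h_{ab}$ of $\pi^{-\lambda}h\pi^\lambda$ then lie in $F$, so
\[g':=\pi^{-\lambda}h\pi^\lambda g\in\GL_n(F),\qquad \pi^c\pi^\lambda g'x=hw.\]
Thus $(g',\lambda,c)$ is admissible, with equality in \eqref{eq:lp} exactly when $(\overline h\overline w)_j\neq0$. By \eqref{eq:rho}, all the inequalities are strict for $(g',\lambda+\delta\rho,c)$ when $\delta$ is a small positive rational number. We can then decrease $c$, which is a contradiction.
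\end{proof}

\section{Extending maps II: points of codimension two}\label{sec:two}
We now turn to the closed points of the closed fiber. First we extend a map across them (Lemma \ref{lem:purity}). Then we show that one blow-up lets us prescribe the extension along a marking (Proposition \ref{prop:blowup}).

\subsection{Purity}
The following lemma is standard. The argument is the one used in \cite[\S 4.1]{DLI}.

\begin{lemma}\label{lem:purity}
Let $\cC$ be a regular twisted curve over $R$ with a map $f\colon\cC\to M$. Let $\cU\subseteq\cC$ be the complement of finitely many closed points of the closed fiber. Then every lift $\phi\colon\cU\to\cM$ of $f|_\cU$ extends to a lift of $f$.
\end{lemma}
\begin{proof}
Extend $\cE_\phi$ to a coherent sheaf on $\cC$ and take its double dual. The result is locally free, since $\cC$ is regular of dimension two \cite[Corollary 1.4]{Har}. Its frame bundle $\cT$ is regular, and $\cT|_\cU$ has complement of codimension two. As $Y\to M$ is affine, the $M$-morphism $\cT|_\cU\to Y$ extends uniquely to $\cT$. The extension is equivariant because it is so on a dense open substack.
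\end{proof}

\subsection{Prescribing the limit along a marking}
The next proposition replaces both the iterated blow-ups and the contractions of \cite{DLI}.

\begin{proposition}\label{prop:blowup}
Let $\phi\colon\cC\to\cM$ be a pointed twisted map over $R$ with smooth generic fiber. Let $\Sigma$ be a marking with closed point $p$, and let $\psi\colon\Sigma\to\cM$ be any extension of $\phi|_{\Sigma_K}$. Then $\phi_K$ has an extension to a pointed twisted map $\phi'\colon\cC'\to\cM$ over $R$ such that:
\begin{enumerate}
\item the closure of $\Sigma_K$ in $\cC'$ is again $\Sigma$, and $\phi'|_\Sigma\cong\psi$ as extensions of $\phi|_{\Sigma_K}$;
\item either $(\cC',\phi')=(\cC,\phi)$, or the closed fiber of $\cC'$ has a destabilizing component $E$, containing the closed point of $\Sigma$, with $(\cC'\smallsetminus E,\phi')=(\cC\smallsetminus\{p\},\phi)$;
\item the line bundle of Definition \ref{def:twisted}(2) has the same degree on each component of the closed fiber of $C$ and on its strict transform.
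\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We choose coordinates.

Since $M$ is separated, $\phi|_\Sigma$ and $\psi$ induce the same map $\spec(R)\to M$. Let $M_0$ be an affine open containing its image, and use Notation \ref{not:coord}. Take a small affine neighbourhood $\spec(B_0)\subseteq f^{-1}(M_0)$ of the marked section of $C$, on which the section is cut out by an \'etale coordinate $y$. By (F2), its preimage in $\cC$ is
\[\cU=[\spec(B)/\bmu_r],\qquad B=B_0[z]/(z^r-y).\]
Here $B$ is \'etale over $R[z]$, we have $B/zB=R$, and $\Sigma=\{z=0\}=\cB\bmu_{r,R}$.

The bundles $\cE_\phi|_\Sigma$ and $\cE_\psi$ are $\bZ/r$-graded free $R$-modules, and we are given a graded isomorphism $\alpha$ from the first to the second over $K$. Apply the Smith normal form in each degree. This gives homogeneous bases in which $\alpha=\pi^m$ for some $m\in\bZ^n$. If $m=0$ then $\alpha$ extends over $R$ and we take $\phi'=\phi$. So assume $m\neq0$.

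After shrinking $\spec(B_0)$, the first basis lifts to a homogeneous basis of $\cE_\phi|_\cU$. Then $\phi|_\cU$ and $\psi$ are given by pairs $(\tau,x)$ and $(\tau,x')$ with the same $\tau$, where
\begin{equation}\label{eq:smith}
x\in Y_0(B),\qquad x'\in Y_0(R),\qquad x'=\pi^m\cdot x|_{z=0}.
\end{equation}
Fix a prime $d$ which is larger than all the $|m_i|$, all the $|\langle\chi_j,m\rangle|$, and the orders of all the stabilizers of $\cC$.

\smallskip\textbf{Step 2.} We blow up $p$, giving weight $1$ to $\pi$ and weight $d$ to $z$.

We use the usual presentation of a stack-theoretic weighted blow-up (see \cite{QR}). Put
\[B'=B[s,u,v]/(su-\pi,\ s^dv-z),\qquad
\cU'=\big[\big(\spec(B')\smallsetminus\{u=v=0\}\big)/(\Gm\times\bmu_r)\big],\]
where $(t,\zeta)$ acts on $\spec(B)$ through $\zeta$ and sends $(s,u,v)$ to $(ts,t^{-1}u,t^{-d}\zeta v)$. The ring $B'$ is \'etale over $R[s,u,v]/(su-\pi)$, so $s$ is not a zero divisor. Using the action to set a coordinate equal to $1$, we find the following.
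\begin{itemize}
\item The locus $s\neq0$ is $\cU\smallsetminus\{p\}$.
\item The locus $u\neq0$ is $[\spec(B[v]/(\pi^dv-z))/\bmu_r]$, with $s=\pi$. It is smooth over $R$ with coordinate $v$. The closure of $\Sigma_K$ is $\{v=0\}$, which maps isomorphically to $\Sigma$.
\item The locus $v\neq0$ is $[\spec(B[s,u]/(su-\pi,s^d-z))/\bmu_{rd}]$, where $\bmu_{rd}$ is the subgroup $\{(t,\zeta):t^d=\zeta\}$. It has one node, at $s=u=0$, which is of the form \eqref{eq:node}. The action is free elsewhere.
\end{itemize}
Taking invariants in the last two charts shows that the coarse space of $\cU'$ is the blow-up of $\spec(B_0)$ along $(y,\pi^{rd})$. Gluing $\cU'$ to $\cC\smallsetminus\{p\}$ therefore gives a pointed twisted curve $\cC'$ over $R$. Its closed fiber has one new component $E=\{s=0\}$, with coarse space $\bP^1$. The special points of $E$ are the new node and the closed point of $\Sigma$.

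\smallskip\textbf{Step 3.} We define the map by
\begin{equation}\label{eq:formula}
\widetilde x:=s^m\cdot x,\qquad\text{that is,}\qquad \widetilde x_j=s^{\langle\chi_j,m\rangle}x_j.
\end{equation}

A priori $\widetilde x\in Y_0(B'[1/s])$, and we check that it has no poles. Suppose that $\langle\chi_j,m\rangle=-a<0$. By \eqref{eq:smith} we have $x_j\in(\pi^a,z)$. Both $\pi^a=s^au^a$ and $z=s^dv$ are divisible by $s^a$ in $B'$, so $\widetilde x_j\in B'$. Since $Y_0$ is closed in $V$, we get $\widetilde x\in Y_0(B')$.

The map $\widetilde x$ is equivariant for the homomorphism $(t,\zeta)\mapsto t^m\tau(\zeta)$, so it defines a morphism $\cU'\to\cM$. Where $s\neq0$, the matrix $s^m$ is an isomorphism from $\phi$ to this morphism. Thus the two glue to a map $\phi'\colon\cC'\to\cM$. Along $\Sigma$, in the second chart, we have $s=\pi$ and $z=0$. There $\widetilde x$ restricts to $x'$ and $s^m$ restricts to $\alpha$, which proves (1).

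Invariant functions take the same values on $x$ and $\widetilde x$, so $E$ is contracted in $M$. Hence $E$ is destabilizing, and (2) holds. Let $\cD$ be the strict transform of the component through $p$. On its coarse space a marked point has been replaced by a node. This proves (3), and shows that $\phi'$ satisfies Definition \ref{def:twisted}(2).

\smallskip\textbf{Step 4.} We check the other two conditions of Definition \ref{def:twisted}.

Replace $\phi'$ by the representable map of Lemma \ref{lem:rep}. This affects only the new node. The subgroup $\bmu_d\times\{1\}$ of its stabilizer acts on the bundle by $t\mapsto t^m$. This action is faithful, because $m\neq0$ and $d$ is a prime larger than all the $|m_i|$. So after the replacement the new node still has a stabilizer of order at least $d$, whereas all other stabilizers have order less than $d$.

It follows that the two special points of $E$ have stabilizers of different orders. The same holds for $\cD$, if it is destabilizing. By Lemma \ref{lem:trivial}, these components satisfy Definition \ref{def:twisted}(3). On the remaining components the map has not changed.
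\end{proof}

\begin{remark}
The observation that $x_j\in(\pi^a,z)$ appears in \cite[\S 4.3]{DLI}, for one factor of the diagonal torus at a time. The restriction of \eqref{eq:formula} to $\spec(B'/vB')=\spec(R[s,u]/(su-\pi))$ is the filling which expresses the $S$-completeness of $[Y_0/\GL_n]$, in the sense of \cite{AHLH}.
\end{remark}

\section{Proof of the existence of limits}\label{sec:main}
In this section we prove the main theorem. We first treat a smooth generic fiber, using Theorem \ref{thm:one} and Lemma \ref{lem:purity}. In general we apply this case to the normalization, and use Proposition \ref{prop:blowup} to make the two limits at each node agree.

\begin{theorem}\label{thm:main}
Let $\cM=[X/G]$, with $G$ a linear algebraic group, have a projective good moduli space. Let $R$ be a DVR with algebraically closed residue field and fraction field $K$. Then every pointed twisted map $\phi_K\colon\cC_K\to\cM$ over $K$ extends, after a ramified cover of $R$, to a pointed twisted map $\phi\colon\cC\to\cM$ over $R$.

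If the generic fiber has no destabilizing $\bP^1$, the extension can be chosen so that the destabilizing $\bP^1$s of the closed fiber are pairwise disjoint. Every chain then has length at most $1$, and in particular at most $n$ when $G=\GL_n$.
\end{theorem}

\begin{proposition}\label{prop:smooth}
If $\cC_K$ is smooth, then $\phi_K$ extends to a pointed twisted map after a ramified cover of $R$. If moreover the generic fiber has no destabilizing $\bP^1$, we can arrange that the closed fiber has none.
\end{proposition}
\begin{proof}
After a ramified cover we can treat the geometric components of $\cC_K$ separately, so we assume that there is only one.

\smallskip\textbf{Step 1.} We extend the coarse map $f_K\colon C_K\to M$.

If $f_K$ is a pointed stable map, we extend it to a pointed stable map $f\colon C\to M$ by (F1). Otherwise $C_K$ is $\bP^1_K$ marked at $0$ and $\infty$, and $f_K$ factors through a $K$-point of $M$. This point extends to an $R$-point. We take $C=\bP^1_R$, marked at $0$ and $\infty$, with the resulting map $f\colon C\to\spec(R)\to M$.

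\smallskip\textbf{Step 2.} We lift $f$ to $\cM$.

Let $\xi$ be a generic point of the closed fiber. This fiber is reduced, so $\cO_{C,\xi}$ is a DVR with uniformizer $\pi$. The base change to $R[\pi^{1/e}]$ replaces it with $\cO_{C,\xi}[\pi^{1/e}]$. By Theorem \ref{thm:one}, we may therefore assume that the map at the generic point of $\cC_K$ extends to $\spec(\cO_{C,\xi})$ for every $\xi$.

Now let $\cC$ be the regular twisted curve with coarse space $C$ and generic fiber $\cC_K$ given by (F2). The extension at $\xi$, together with its identification with $\phi_K$, spreads out to a neighbourhood of $\xi$ which meets no other component of the closed fiber. These neighbourhoods overlap only inside $\cC_K$. So the maps glue to a lift of $f$ on the complement of finitely many closed points. We extend it to $\cC$ by Lemma \ref{lem:purity}, and make it representable by Lemma \ref{lem:rep}. Call the result $\phi$.

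\smallskip\textbf{Step 3.} We check Definition \ref{def:twisted}(3).

If $f$ is stable there is no destabilizing component. Otherwise $\cC$ is a root stack of $\bP^1_R$ along $0$ and $\infty$. Suppose that (3) fails on the closed fiber. By Lemma \ref{lem:trivial} we have $\cC=[\bP^1_R/\bmu_a]$ for some $a$, and the pullback of $\cE_\phi$ to $\bP^1_R$ is trivial on the closed fiber. Since $H^1(\bP^1,\cO)=0$, a trivialization lifts to $\bP^1_R$ by cohomology and base change. Lemma \ref{lem:trivial} now shows that (3) fails on the geometric generic fiber, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F3), after a ramified cover $\cC_K$ is obtained from its normalization $\widetilde\cC_K$ by gluing pairs of markings along isomorphisms $\iota_{i,K}\colon\Sigma^+_{i,K}\to\Sigma^-_{i,K}$, one for each node. With these markings added to the original ones, $\widetilde\cC_K\to\cM$ is a pointed twisted map. By Proposition \ref{prop:smooth}, we may assume that it extends to a pointed twisted map $\widetilde\phi\colon\widetilde\cC\to\cM$.

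\smallskip\textbf{Step 1.} We extend the gluing data.

The markings $\Sigma_i^+$ and $\Sigma_i^-$ are root gerbes over a local ring, so both are isomorphic to $\cB\bmu_{r_i,R}$ for some $r_i$. The isomorphism $\iota_{i,K}$ is given by an automorphism of $\bmu_{r_i}$ and a $\bmu_{r_i}$-torsor over $K$. After a ramified cover the torsor is trivial, and then $\iota_{i,K}$ extends to an isomorphism $\iota_i\colon\Sigma_i^+\to\Sigma_i^-$.

The gluing datum of $\phi_K$ at the $i$-th node makes $\psi_i:=\widetilde\phi|_{\Sigma_i^-}\circ\iota_i$ an extension of $\widetilde\phi|_{\Sigma^+_{i,K}}$. Apply Proposition \ref{prop:blowup} to $(\Sigma_i^+,\psi_i)$, once for each $i$. Each application leaves the map unchanged near all the other markings. At the end, every gluing datum extends to an isomorphism $\widetilde\phi|_{\Sigma_i^+}\cong\widetilde\phi|_{\Sigma_i^-}\circ\iota_i$. By (F3) we obtain a pointed twisted curve $\cC$ over $R$ and a map $\phi\colon\cC\to\cM$ extending $\phi_K$.

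\smallskip\textbf{Step 2.} We check that $\phi$ is a twisted map.

Gluing changes neither the stabilizers, nor their action on the bundle, nor the degrees in Definition \ref{def:twisted}(2). So all three conditions pass from $\widetilde\phi$ to $\phi$, provided that no destabilizing component of the closed fiber has its two special points glued to each other. Such a component would be a whole connected component of the closed fiber of $\widetilde\cC$. The corresponding component of $\widetilde\cC_K$ would then also be destabilizing, with its two markings glued to each other. Its image in $C_K$ would be a singular component of degree zero, which Definition \ref{def:twisted}(2) excludes.

\smallskip\textbf{Step 3.} We bound the chains.

Suppose that the generic fiber has no destabilizing $\bP^1$. By Propositions \ref{prop:smooth} and \ref{prop:blowup}, the only destabilizing components of the closed fiber are the exceptional curves $E_i$ introduced in Step 1. The curve $E_i$ meets the rest of the fiber at the node created by the blow-up and at the closed point of $\Sigma_i^-$. We blew up each $\Sigma_i^+$ at most once and never blew up a $\Sigma_i^-$, so at both points the other branch is not exceptional. Hence the $E_i$ are pairwise disjoint.
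\end{proof}

\section{Two examples of the blow-up}\label{sec:ex}
We end by following the construction of Proposition \ref{prop:blowup} in two cases with $r=1$. The first shows why one blow-up is enough, and the second why no contraction is needed.

\subsection{The target $\cB\GL_n$}
Here $Y$ is a point, and \eqref{eq:formula} only changes the vector bundle. Near $E$, the trivial bundle is replaced by $\bigoplus_i\cO(m_iE)$. The curve $E$ is the weighted projective line with weights $(1,d)$, and the summands have degrees $-m_1/d,\dots,-m_n/d$ on it. Thus a single component records all the elementary divisors of the gluing matrix.

\subsection{The target $\cB\Gm$, with a destabilizing generic fiber}
Let $\cC=\bP^1_R$ be marked at $0$ and $\infty$, and let $\phi$ be given by $\cO(1)$. Along $0$, prescribe the extension with $m=-1$. If we used the ordinary blow-up, which is the case $d=1$, the new line bundle would have degree $1$ on $E$ and degree $0$ on the strict transform $\cD$. Then $\cD$ would violate Definition \ref{def:twisted}(3) and would have to be contracted. For $d>1$ the two degrees are $1/d$ and $1-1/d$, and both components satisfy the condition.

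\end{document}
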